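\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centertableaux]{ytableau}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\SW}{\mathsf{SW}}
\newcommand{\std}{\mathsf{std}}
\newcommand{\SBK}{\mathcal{SBK}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\sfw}{\mathsf{w}}

\title[Cactus relations in the shifted Berenstein--Kirillov group]
{An elementary proof of the cactus relations in the shifted Berenstein--Kirillov group}
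\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodrigues (2021) proved that the group generated by the shifted Bender--Knuth involutions is a quotient of the cactus group. We give a short proof that starts from the definition of these involutions and assumes nothing about crystals, evacuation, or the uniqueness of rectification. Two of the three families of cactus relations follow from one formal identity. The third is reduced, by doubling shifted tableaux as in Purbhoo (2011) and applying the elementary moves of Haiman (1992), to a single slide of an ordinary tableau with three boxes. We also show that the theorem fails if the involutions are allowed to act on skew shapes.
\end{abstract}

\maketitle
\ytableausetup{smalltableaux}

\section{Introduction}

Berenstein and Kirillov \cite{BK95} studied the group generated by the Bender--Knuth involutions \cite{BeKn72} on semistandard Young tableaux. Chmutov, Glick and Pylyavskyy \cite[Theorem 1.4]{CGP} showed that the first $n-1$ of these involutions generate a quotient of the cactus group $J_n$ \cite{HK}. Analogous questions have since been studied for symplectic tableaux \cite{ATT} and for linear extensions of posets, which include shifted standard tableaux \cite{Chi}.

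For shifted semistandard tableaux, Rodrigues \cite{Ro} defined involutions $\sft_i$ by means of the shifted tableau switching of Choi, Nam and Oh \cite{CNO}. Her main result \cite[Theorem 4.25]{Ro} (here Theorem \ref{teo:main}) is an explicit epimorphism from $J_n$ onto the group $\SBK_n$ generated by $\sft_1,\ldots,\sft_{n-1}$. Her argument identifies certain products of the $\sft_i$ with the shifted evacuation of Worley \cite{Wor}, and then uses the fact that the partial Sch\"utzenberger involutions define an action of $J_n$. She gives two proofs of this fact. One \cite{RoCrystal} rests on the shifted tableau crystals of Gillespie, Levinson and Purbhoo \cite{GLP}. The other \cite[Section 5]{Ro} is a computation with growth diagrams, which takes as given the uniqueness of shifted rectification \cite{Sag,Wor} and the theory of shifted dual equivalence and reversal \cite{Hai92}.

We give a proof that needs none of these results. The only fact quoted is the description of the switching of \cite{CNO} through standardization, which serves to define the $\sft_i$. The idea is to leave the images of the cactus generators unidentified, and to show only that each of them acts locally on its own interval of letters (Proposition \ref{prop:local}). This gives the relations for disjoint intervals, and the other relations are formal. Locality does not depend on what evacuation does, but only on its preserving the shape. It may therefore be checked on standard tableaux and, after doubling, on ordinary ones, where neither primes nor a main diagonal need attention.

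The ingredients have precedents, and our contribution is the route through them. Relating a shifted tableau to a symmetric ordinary one is a classical idea \cite{Wor,Sag,Hai89}. Lemma \ref{lem:double} is due in this form to Purbhoo \cite[Section 4]{Pur}, who also used it to transfer facts about dual equivalence; we prove it by a computation on two boxes. Lemmas \ref{lem:connect} and \ref{lem:slide}, and in substance Proposition \ref{prop:key}, belong to Haiman \cite{Hai92}. That the relations for nested intervals are formal was found in \cite[Theorem 1.7]{CGP}. All of these are proved in full below.

Section \ref{sec:back} describes the switching and the involutions $\sft_i$ in terms of words of boxes. Section \ref{sec:straight} proves the one property of the switching that we need. Section \ref{sec:group} deduces the theorem. As in the proof given in \cite{Ro}, the group acts on tableaux of all straight shapes. Example \ref{ex:skew} shows that the statement would be false if skew shapes were included.

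\section{Background}\label{sec:back}

A \emph{box} is a pair $(r,c)$ of positive integers, drawn in row $r$ and column $c$, and its \emph{content} is $c-r$. Boxes are ordered componentwise, and are \emph{adjacent} if they share a side. In the \emph{ordinary} setting all boxes are available, and in the \emph{shifted} setting only those with $r\le c$. In either setting, a \emph{straight shape} is a finite order ideal, and a \emph{skew shape} $\lambda/\mu$ is given by two straight shapes $\mu\subseteq\lambda$.

We write a standard tableau of shape $\lambda/\mu$ as the word $x_1x_2\cdots x_m$, where $x_k$ is the box containing $k$. A tableau $B$ \emph{extends} $A$ if the inner shape of $B$ is the outer shape of $A$. For standard $A$ and $B$, the concatenation $AB$ is then a standard tableau.

\subsection{Switching of standard tableaux}
This subsection applies to both settings. Two consecutive boxes of a standard tableau are either adjacent or incomparable. Let $\sfu_k$ exchange $x_k$ and $x_{k+1}$ if they are not adjacent, and do nothing otherwise. Then $\sfu_k^2=1$, and $\sfu_k\sfu_l=\sfu_l\sfu_k$ for $|k-l|>1$. Operators are composed from right to left.

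\begin{defin}
Let $A$ and $B$ be standard tableaux with $a$ and $b$ boxes, with $B$ extending $A$. Their \emph{switching} is $\SW(A,B):=(B',A')$, where $B'$ has $b$ boxes and
\begin{equation}\label{eq:sw}
B'A'=(\sfu_b\cdots\sfu_1)(\sfu_{b+1}\cdots\sfu_2)\cdots(\sfu_{a+b-1}\cdots\sfu_a)(AB).
\end{equation}
\end{defin}

If $A$ is a single box, regard it as a hole. The entries of $B$ are examined in increasing order, and each moves into the hole if it is adjacent to it. Thus the hole is repeatedly filled by the smaller of its east and south neighbours, which is a \emph{jeu de taquin slide}. In general, $\SW$ slides $B$ into the boxes of $A$, from last to first. It is the usual switching \cite{BSS}, or infusion \cite{TY}.

In \eqref{eq:sw}, the entry $k$ of $A$ crosses the entry $l$ of $B$ by means of a factor $\sfu_{k+l-1}$. The crossings $(k,l)$ and $(k',l')$ commute if $k<k'$ and $l<l'$. Hence the crossings may be made in any order in which each entry of $A$ meets those of $B$ increasingly, and each entry of $B$ meets those of $A$ decreasingly. The reverse of such an order is one for the sizes $(b,a)$. This gives two properties.
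\begin{enumerate}
\item[(P1)] If $A$ and $B$ are cut into consecutive pieces, then $\SW(A,B)$ is obtained by switching each piece of $A$, from last to first, with the successive pieces of $B$.
\item[(P2)] If $\SW(A,B)=(B',A')$, then $\SW(B',A')=(A,B)$.
\end{enumerate}

\subsection{Shifted Bender--Knuth involutions}
A \emph{shifted semistandard tableau} $T$ is a filling of a shifted shape with letters $1'<1<2'<2<\cdots$, having weakly increasing rows and columns, in which no primed letter repeats in a row and no unprimed letter repeats in a column. The letters $i'$ and $i$ form a subtableau $T^i$, whose boxes have distinct contents. As in \cite{GLP,Ro}, tableaux are taken in \emph{canonical form}: the box of least content in each $T^i$ is unprimed.

The $i$-th \emph{block} of $T$ is the word $A_i$, possibly empty, that lists the boxes containing $i'$ from top to bottom, and then those containing $i$ from left to right. The \emph{standardization} of $T$ is $\std(T):=A_1A_2\cdots$. The blocks determine $T$, because the primed boxes of $A_i$ are those that precede its box of least content.

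The shifted tableau switching of \cite{CNO} takes shifted semistandard tableaux $(S,T)$, with $T$ extending $S$, to shifted semistandard tableaux $(T',S')$. Here $T'$ and $S'$ have the weights of $T$ and $S$, and
\begin{equation}\label{eq:std}
(\std(T'),\std(S'))=\SW(\std(S),\std(T));
\end{equation}
see \cite[Theorem 3.6 and Remark 3.8]{CNO}. The operator $\sft_i$ of \cite[Definition 4.4]{Ro} switches $T^i$ with $T^{i+1}$ and then interchanges the names of the two letters. By \eqref{eq:std}, this reads as follows.

\begin{defin}\label{def:t}
The \emph{shifted Bender--Knuth involution} $\sft_i$ replaces the pair of blocks $(A_i,A_{i+1})$ with $\SW(A_i,A_{i+1})$, and keeps all other blocks.
\end{defin}

From this description and (P2) we have
\begin{equation}\label{eq:basic}
\sft_i^2=1,\qquad \sft_i\sft_j=\sft_j\sft_i\quad\text{for } |i-j|>1.
\end{equation}

\begin{ex}\label{ex:t}
Writing $rc$ for the box $(r,c)$, we have $\SW(11\;12,\ 13\;22\;14)=(11\;12\;13,\ 22\;14)$. Thus
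$$T=\begin{ytableau}1&1&2'&2\\ \none&2\end{ytableau}
\ \overset{\sft_1}{\longmapsto}\
\begin{ytableau}1&1&1&2\\ \none&2\end{ytableau}.$$
\end{ex}

\section{Switching with a tableau of straight shape}\label{sec:straight}

\subsection{Doubling}
For a shifted box $x=(r,c)$, put $x^-:=(c,r)$ and $x^+:=(r,c+1)$. These maps are order isomorphisms from the shifted boxes onto the ordinary boxes of content at most $0$ and at least $1$, respectively. The only adjacencies between these two halves are
\begin{equation}\label{eq:seam}
(r,r)^-<(r,r)^+<(r+1,r+1)^-,\qquad r\ge1.
\end{equation}

\begin{defin}
The \emph{double} of a shifted standard tableau $A=x_1\cdots x_m$ is $A^\star:=x_1^-x_1^+\cdots x_m^-x_m^+$.
\end{defin}

If $A$ has straight shape, then by \eqref{eq:seam} each box of $A^\star$ is preceded by its north and west neighbours. So $A^\star$ is an ordinary standard tableau of straight shape. Taking factors, the double of a skew standard tableau is standard too. Doubling is injective, and the shape of $A^\star$ depends only on that of $A$.

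\begin{ex}
For the tableau $T$ of Example \ref{ex:t},
$$\std(T)=\begin{ytableau}1&2&3&5\\ \none&4\end{ytableau},\qquad
\std(T)^\star=\begin{ytableau}1&2&4&6&10\\3&7&8\\5\\9\end{ytableau}.$$
\end{ex}

\begin{lema}[{\cite[Section 4]{Pur}}]\label{lem:double}
If $\SW(A,B)=(B',A')$ for shifted standard tableaux, then $\SW(A^\star,B^\star)=((B')^\star,(A')^\star)$.
\end{lema}

\begin{proof}
By (P1), we may assume that $A=x$ and $B=y$ are single boxes. Being consecutive, they do not both have content $0$, so $x^\pm$ is not adjacent to $y^\mp$ by \eqref{eq:seam}. Also, $x^\pm$ is adjacent to $y^\pm$ exactly when $x$ is adjacent to $y$. We must apply $\sfu_2\sfu_1\sfu_3\sfu_2$ to $x^-x^+y^-y^+$. The first step gives $x^-y^-x^+y^+$. If $x$ and $y$ are adjacent, then $\sfu_1\sfu_3$ does nothing and the last step restores $(xy)^\star$. Otherwise, $\sfu_1\sfu_3$ gives $y^-x^-y^+x^+$ and the last step gives $(yx)^\star$.
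\end{proof}

\subsection{Moves on three boxes}
In this subsection all tableaux are ordinary and standard. A skew shape with two boxes of equal content contains a $2\times2$ square, so the entries $k,k+1,k+2$ of a tableau have distinct contents. Reading them by increasing content, and renaming them $1,2,3$, gives their \emph{pattern}.

\begin{defin}[\cite{Hai92}]
The \emph{move} $\sfd_k$ permutes the entries $k,k+1,k+2$ so that their pattern changes by
$$213\longleftrightarrow312,\qquad 132\longleftrightarrow231.$$
It does nothing if the pattern is $123$ or $321$.
\end{defin}

A nontrivial move exchanges two consecutive entries whose contents differ by at least $2$, so the result is standard. Note that a move does not change the descent set of the pattern.

\begin{lema}[\cite{Hai92}]\label{lem:connect}
Any two tableaux of the same straight shape $\lambda$ are connected by moves.
\end{lema}

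\begin{proof}
By induction on the size of $\lambda$, tableaux with the same last box are connected. Let $x$ and $y$ be removable boxes of $\lambda$, in rows $r<s$, and let $z$ be the last box in row $s-1$ of $\lambda\setminus\{x,y\}$. Then $z$ is weakly below and strictly left of $x$, and strictly above and weakly right of $y$. So $z$ is removable from $\lambda\setminus\{x,y\}$, and its content is strictly between those of $x$ and $y$. For any tableau $C$ of shape $\lambda\setminus\{x,y,z\}$, one move takes $Czyx$ to $Czxy$. This connects the tableaux ending in $x$ to those ending in $y$.
\end{proof}

\begin{lema}[\cite{Hai92}]\label{lem:slide}
If $\SW(A,B)=(B',A')$, then, whenever the moves are defined,
$$\SW(A,\sfd_kB)=(\sfd_kB',A')\qquad\text{and}\qquad\SW(\sfd_kA,B)=(B',\sfd_kA').$$
\end{lema}

\begin{proof}
By (P2), the first identity implies the second. For the first, (P1) lets us assume that $A$ has one box and $B$ has three. We compare the slides of $B$ and $\sfd_1B$ into the hole $A$.

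Suppose that the four boxes form a square. Then the two slides are
$$\begin{ytableau}\bullet&1\\2&3\end{ytableau}\longmapsto
\begin{ytableau}1&3\\2&\bullet\end{ytableau},\qquad\qquad
\begin{ytableau}\bullet&2\\1&3\end{ytableau}\longmapsto
\begin{ytableau}1&2\\3&\bullet\end{ytableau},$$
and $\sfd_1$ exchanges the results.

Otherwise, the four contents are distinct. Each step of a slide changes the content of one entry by $1$, to a value that no other entry has, so the pattern never changes. A choice arises only when the hole has both a south and an east neighbour. These occupy consecutive positions in the pattern, so the choice is decided by the descent set, which is the same for $B$ and $\sfd_1B$. Hence the hole follows the same path in both slides. The results have the same shape and the patterns of $B$ and $\sfd_1B$, as required.
\end{proof}

\subsection{Independence of the inner tableau}
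We now return to shifted tableaux.

\begin{prop}\label{prop:key}
Let $B$ be a shifted standard tableau of shape $\lambda/\mu$. Choose a shifted standard tableau $S$ of shape $\mu$, and write $\SW(S,B)=(P,U)$.
\begin{enumerate}
\item The tableau $P$ does not depend on $S$.
\item If $\tilde P$ is any standard tableau with the shape of $P$, then $\SW(\tilde P,U)=(S,\tilde B)$, where $\tilde B$ depends only on $B$ and $\tilde P$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:double}, all switchings may be computed on the doubles. By Lemma \ref{lem:connect}, another choice of $S$ changes $S^\star$ by a sequence of moves, and by Lemma \ref{lem:slide} this does not change $P^\star$. This proves (1).

For (2), Lemma \ref{lem:connect} gives a product of moves $\sfd$, depending only on $P$ and $\tilde P$, with $\tilde P^\star=\sfd P^\star$. Since $\SW(P^\star,U^\star)=(S^\star,B^\star)$ by (P2), Lemma \ref{lem:slide} gives $\SW(\tilde P^\star,U^\star)=(S^\star,\sfd B^\star)$.
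\end{proof}

\section{The shifted Berenstein--Kirillov group and the cactus group}\label{sec:group}

\begin{defin}[\cite{HK}]\label{def:cactus}
The \emph{cactus group} $J_n$ has generators $s_{i,j}$, for $1\le i<j\le n$, and relations
\begin{enumerate}
\item $s_{i,j}^2=1$;
\item $s_{i,j}s_{k,l}=s_{k,l}s_{i,j}$, if $l<i$;
\item $s_{i,j}s_{k,l}s_{i,j}=s_{i+j-l,\,i+j-k}$, if $i\le k<l\le j$.
\end{enumerate}
\end{defin}

The \emph{shifted Berenstein--Kirillov group} $\SBK_n$ is the group generated by $\sft_1,\ldots,\sft_{n-1}$, regarded as permutations of the set of all shifted semistandard tableaux of straight shape. Put
$$\sfp_k:=\sft_k\cdots\sft_1,\qquad \sfe_k:=\sfp_0\sfp_1\cdots\sfp_{k-1},\qquad \sfq_{i,j}:=\sfe_j\,\sfe_{j-i+1}\,\sfe_j,$$
where $\sfp_0=\sfe_0=\sfe_1=1$. Thus $\sfe_k$ is a word in $\sft_1,\ldots,\sft_{k-1}$, and involves only the first $k$ blocks. It is denoted by $\sfq_{k-1}$ in \cite{Ro}, and the elements $\sfq_{i,j}$ are the same as there.

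\subsection{The formal relations}
The next lemma uses only \eqref{eq:basic}.

\begin{lema}[{cf.\ \cite[Theorem 1.7]{CGP}}]\label{lem:formal}
Let $m,a,b\ge0$, let $\sfc_s:=\sft_{s+b-1}\cdots\sft_s$, and let $\sfw:=\sfc_{m+1}\cdots\sfc_{m+a}$. Then
\begin{equation}\label{eq:factor}
\sfe_{m+b}^{-1}\,\sfe_{m+a+b}=\sfw\,\sfe_m^{-1}\,\sfe_{m+a}.
\end{equation}
Consequently, $\sfe_k^2=1$ for all $k$, and
\begin{equation}\label{eq:reflect}
\sfe_N\,\sfq_{k,l}\,\sfe_N=\sfq_{N+1-l,\,N+1-k}\qquad\text{for } 1\le k<l\le N.
\end{equation}
\end{lema}

\begin{proof}
The left side of \eqref{eq:factor} is the product of $\sfp_{s+b-1}=\sfc_s\sfp_{s-1}$ over $s=m+1,\ldots,m+a$. Since $\sfp_{s-1}$ commutes with $\sfc_{s'}$ for $s'>s$, this product is $\sfw\,\sfp_m\cdots\sfp_{m+a-1}$, which is the right side.

Taking $m=0$ and $b=1$ gives $\sfe_{a+1}=\sfp_a^{-1}\sfe_a$. Since also $\sfe_{a+1}=\sfe_a\sfp_a$, we get $\sfe_{a+1}^2=\sfe_a^2=\cdots=1$.

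Finally, take $m=l-k+1$, $a=k-1$ and $b=N-l$. Then \eqref{eq:factor} says that $\sfe_N\sfe_l=\sfe_{N+1-k}\sfw\sfe_m$. Here $\sfw$ involves only the $\sft_s$ with $s>m$, so it commutes with $\sfe_m$. Therefore
\[
\sfe_N\sfq_{k,l}\sfe_N=(\sfe_N\sfe_l)\,\sfe_m\,(\sfe_N\sfe_l)^{-1}=\sfe_{N+1-k}\,\sfe_m\,\sfe_{N+1-k}=\sfq_{N+1-l,\,N+1-k}.\qedhere
\]
\end{proof}

\subsection{Locality and the main theorem}

\begin{prop}\label{prop:local}
Let $T$ be a shifted semistandard tableau of straight shape, with blocks $A_1,A_2,\ldots$, and let $i<j$. Then $\sfq_{i,j}$ changes only the blocks $A_i,\ldots,A_j$. Their new values depend only on $A_i,\ldots,A_j$ and on the shape $\mu$ of $A_1\cdots A_{i-1}$.
\end{prop}

\begin{proof}
Take $m=0$, $a=i-1$ and $b=j-i+1$ in Lemma \ref{lem:formal}. Then $\sfe_j=\sfe_b\sfw\sfe_a$, and so
\begin{equation}\label{eq:five}
\sfq_{i,j}=\sfe_j^{-1}\sfe_b\sfe_j=\sfe_a\,\sfw^{-1}\,\sfe_b\,\sfw\,\sfe_a.
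\end{equation}
By (P1), $\sfw$ switches the concatenation of the first $a$ blocks with that of the next $b$ blocks, each block carrying its length with it. Put $B:=A_i\cdots A_j$, and apply the five factors in turn.

First, $\sfe_a$ turns the first $a$ blocks into blocks whose concatenation $S$ has shape $\mu$. Next, $\sfw$ replaces $(S,B)$ with $\SW(S,B)=(P,U)$. By Proposition \ref{prop:key}(1), the $b$ blocks forming $P$ depend only on $\mu$ and $A_i,\ldots,A_j$. The same is then true of the $b$ blocks into which $\sfe_b$ turns them, and their concatenation $\tilde P$ has the shape of $P$.

By (P2) and Proposition \ref{prop:key}(2), $\sfw^{-1}$ now replaces $(\tilde P,U)$ with $(S,\tilde B)$, where $\tilde B$ depends only on $B$ and $\tilde P$. Here $S$ is cut into blocks as before, and $\tilde B$ has the block lengths of $\tilde P$. Finally, $\sfe_a$ restores $A_1,\ldots,A_a$, since $\sfe_a^2=1$.
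\end{proof}

\begin{teo}[{\cite[Theorem 4.25]{Ro}}]\label{teo:main}
The assignment $s_{i,j}\mapsto\sfq_{i,j}$, for $1\le i<j\le n$, defines an epimorphism $\psi:J_n\to\SBK_n$. In particular, $\SBK_n\simeq J_n/\ker\psi$.
\end{teo}

\begin{proof}
We check the relations of Definition \ref{def:cactus}. Relation (1) holds because $\sfq_{i,j}$ is a conjugate of $\sfe_{j-i+1}$.

For (2), let $l<i$. Being a word in $\sft_1,\ldots,\sft_{i-2}$, the element $\sfq_{k,l}$ reads and changes only the first $i-1$ blocks, and keeps the shape of their concatenation. By Proposition \ref{prop:local}, it commutes with $\sfq_{i,j}$.

For (3), conjugate $\sfq_{k,l}$ successively by $\sfe_j$, $\sfe_{j-i+1}$ and $\sfe_j$. By \eqref{eq:reflect}, its indices become
$$(k,l)\longmapsto(j+1-l,\,j+1-k)\longmapsto(k-i+1,\,l-i+1)\longmapsto(i+j-l,\,i+j-k).$$

Thus $\psi$ is a homomorphism. Its image contains $\sfe_k=\sfq_{1,k}$ for $2\le k\le n$. Hence it contains $\sfp_k=\sfe_k\sfe_{k+1}$ and $\sft_k=\sfp_k\sfp_{k-1}^{-1}$ for $1\le k<n$, and $\psi$ is onto.
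\end{proof}

\subsection{Final remarks}
Proposition \ref{prop:local} shows directly that $(\sft_i\sfq_{j,k})^2=1$ for $i+1<j<k$, which is the remaining relation listed in \cite[Proposition 4.26]{Ro}.

It also gives an action of $J_n$ on the tableaux of a skew shape $\lambda/\mu$. Add $m=|\mu|$ to every letter, fill $\mu$ with a standard tableau, and let $s_{i,j}$ act as $\sfq_{m+i,m+j}$. The filling of $\mu$ is unchanged, and its choice does not matter. By \eqref{eq:five}, this operator rectifies the subtableau on the letters $i,\ldots,j$, applies $\sfe_{j-i+1}$, and undoes the slides. Once $\sfe_k$ is identified with evacuation \cite[Proposition 4.14]{Ro}, which we have not needed, this is the action by partial Sch\"utzenberger involutions of \cite{RoCrystal}.

On the other hand, the words $\sfq_{i,j}$ themselves do not satisfy the cactus relations on skew shapes. So the shapes in the definition of $\SBK_n$ must be understood to be straight.

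\begin{ex}\label{ex:skew}
The shifted shape $(4,3)/(3)$ has three standard tableaux,
$$T_1=\begin{ytableau}{}&{}&{}&1\\ \none&2&3&4\end{ytableau},\qquad
T_2=\begin{ytableau}{}&{}&{}&2\\ \none&1&3&4\end{ytableau},\qquad
T_3=\begin{ytableau}{}&{}&{}&3\\ \none&1&2&4\end{ytableau}.$$
As permutations of their indices, $\sft_1=(1\,2)$, $\sft_2=(2\,3)$ and $\sft_3=1$. Hence $\sfe_4=\sft_1\sft_2\sft_1\sft_2\sft_1=(2\,3)$, and $\sfq_{3,4}=\sfe_4\sft_1\sfe_4=(1\,3)$ does not commute with $\sfq_{1,2}=(1\,2)$.
\end{ex}

\end{document}
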